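\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Predictable rogue waves localized in any number of space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lump hidden between twin solitons gives a rogue wave whose arrival can be foreseen. Jia and Lou constructed such waves for an extended Kadomtsev--Petviashvili (KP) equation. Their waves live in two space dimensions and are less than eight times as high as the solitons. In this letter we remove both restrictions. We first determine when their form solves an arbitrary even bilinear equation, of Hirota type or not. In two space dimensions the condition is the vanishing of a mean curvature. In three or more, the form is never localized if the long-wave operator is nondegenerate. We then prove that, for every $d\ge2$, there is a nonempty open set of fourth-order bilinear equations with exact rogue waves that are localized in all $d$ space directions and in time, and are arbitrarily high over a background of fixed height. Explicit solutions are given for a $(d+1)$-dimensional extended KP equation. For these, one snapshot taken a time $T$ in advance gives the place and time of the event to $O(T^{-1}\ln^2T)$ and its height to $O(T^{-2}\ln^2T)$.
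\end{abstract}

\leftline{\bf PACS numbers: \rm 05.45.Yv, 02.30.Jr, 47.35.Fg}
\vspace{2pc}

Rogue waves are short-lived peaks that rise far above the waves around them. They were first reported at sea and are now studied in optics, plasmas and condensates \cite{KP,On}. A central question is whether they give any warning. Precursors have been sought in measured time series \cite{Bi} and in reduced models of the sea surface \cite{CS}. Exact solutions are useful here because the link between precursor and event can be proved. In a three-dimensional medium, such an event should be confined in all three directions as well as in time.

For long waves the basic model is the KP equation, whose lumps \cite{Man} are localized in space but permanent. Zhang, Chen and Tang \cite{ZCT} and Yang and Ma \cite{YM} found solutions in which a lump trapped between two line solitons is visible only briefly. Jia and Lou \cite{JL,JL2} generalized these solutions, carried them to an extended KP equation outside Hirota's class, and observed that the solitons announce the event. They proposed that the same form, a quadratic polynomial plus two opposite exponentials, serves many models in any dimension. For the KPI equation the theory has since been extended to several lumps and solitons \cite{SZZ,Rao}. For general Hirota equations, Ma and Zhou \cite{MZ} characterized the quadratic solutions, and L\"u and Chen \cite{LC} gave necessary and sufficient algebraic conditions for a quadratic plus several hyperbolic cosines.

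Rogue waves in three space dimensions have been built for equations with variable coefficients \cite{YKA}. For constant-coefficient equations with a nondegenerate long-wave operator, however, the lump--soliton rogue waves known to us depend on only three combinations of the coordinates, as in the reduction $z=x$ of \cite{ZCT}. Below we explain this obstruction and overcome it. Statement (I) extends the conditions of \cite{MZ,LC} beyond Hirota's class, and (II) gives the height and the localization. The main results are the explicit waves (III), their persistence on an open set of equations (IV), and the forecast (V).

Let $X=(x,t,y,z_1,\ldots,z_{d-2})$, with wave vectors $p=(k,\omega,l,m_1,\ldots,m_{d-2})$. We consider
\begin{equation}
u=2(\ln f)_{xx},\qquad
\mathcal B(f,f)\equiv S(\partial_X,\partial_{X'})f(X)f(X')\big|_{X'=X}=0. \label{B}
\end{equation}
The symbol $S$ is called \emph{admissible} if it is a real polynomial with
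\[
S(p,p')=S(p',p)=S(-p,-p'),\qquad S(p,p)=0.
\]
Hirota equations are the case $S=P(p-p')$. The quadratic part of any admissible symbol has the form $Q(p-p')$. We call the quadratic form $Q$ the long-wave operator and write $\langle\cdot,\cdot\rangle$ for its bilinear form. We look for solutions
\begin{equation}
f=f_0+\sum_{n=1}^M\xi_n^2+\sum_{j=0}^Nc_j\cosh\eta_j,\qquad M\ge1,\quad c_j>0, \label{f}
\end{equation}
where $\xi_n=v_n\cdot X+{\rm const}$ and $\eta_j=p_j\cdot X+{\rm const}$. The real vectors $v_n$ are linearly independent, and so are the $p_j$. The rogue wave of \cite{JL} is the case $N=0$, with $c_0=2\sqrt{ab}$ in the notation used there.

If the $v_n$ and $p_j$ do not span $\mathbb R^{d+1}$, then $f$ is constant along a line in space-time. If together they form a basis, we call \eqref{f} \emph{fully localized}; statement (II) will justify the name. Put $\xi^2=\sum\xi_n^2$, let $\Lambda$ be the value of $\mathcal B(\xi^2,\xi^2)$ where all $\xi_n$ vanish, and define
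\[
s_j(\zeta)=S\Big(\sum_n\zeta_nv_n,\;p_j\Big).
\]

\medskip\noindent
(I) \emph{The function \eqref{f} solves \eqref{B} if and only if, for some real $\nu$,}
\begin{subequations}\label{cond}
\begin{gather}
\langle v_n,v_{n'}\rangle=\nu\delta_{nn'},\quad\text{with } M=2 \text{ or } \nu=0, \label{ca}\\
s_j(0)=0,\quad \nabla s_j(0)=0,\quad \Delta s_j(0)=0, \label{cb}\\
S(p_i,\pm p_j)=0\quad(i\ne j), \label{cc}\\
8\nu f_0+\Lambda+\tfrac12\sum_jc_j^2S(p_j,-p_j)=0. \label{cd}
\end{gather}
\end{subequations}

To prove this, let $q=f_0+\xi^2$ and sort $\mathcal B(f,f)$ by exponentials. The exponents $0$, $\pm p_j$, $\pm2p_j$, $\pm p_i\pm p_j$ are distinct, so each coefficient must vanish separately. Those of $e^{\pm2\eta_j}$ vanish because $S(p,p)=0$. Those of $e^{\pm\eta_i\pm\eta_j}$ give \eqref{cc}. The coefficient of $e^{\pm\eta_j}$ is $c_j$ times
\[
s_j(\pm\partial_\xi)\,q=s_j(0)\,q\pm2\sum_n\xi_n\,\partial_ns_j(0)+\Delta s_j(0),
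\]
which gives \eqref{cb}. Since $q$ is quadratic, only $Q$ and the part of $S$ of bidegree $(2,2)$ act in $\mathcal B(q,q)$. With $2\nu=\sum_nQ(v_n)$, the terms free of exponentials are therefore
\[
8\nu q-8\sum_{n,n'}\langle v_n,v_{n'}\rangle\xi_n\xi_{n'}+\Lambda+\tfrac12\sum_jc_j^2S(p_j,-p_j).
\]
The constant part gives \eqref{cd}. The quadratic part gives $\langle v_n,v_{n'}\rangle=\nu\delta_{nn'}$, whose trace is $2\nu=M\nu$. This proves (I).

\medskip
Statement (I) settles the range of the form proposed in \cite{JL}. Suppose that $Q$ is nondegenerate. A subspace on which $Q$ vanishes has dimension at most $(d+1)/2$, so \eqref{ca} gives $M\le\max\{2,(d+1)/2\}$. Hence \emph{for $d\ge3$, every solution with a single hyperbolic cosine is constant along a line.}

For $d=2$ and $N=0$, full localization requires $M=2$, and then $\nu\ne0$. Assume that $S(r,p_0)$ has nonzero gradient in $r$ at $r=0$, and let $\Sigma=\{r:S(r,p_0)=0\}$. The first two conditions in \eqref{cb} say that $0\in\Sigma$ and that $v_1,v_2$ span the tangent plane there. By \eqref{ca} they are $Q$-orthogonal and of equal length, so $\Delta s_0(0)$ is a nonzero multiple of the trace of the second fundamental form. Thus \emph{a fully localized solution with wave vector $p_0$ exists exactly when $\Sigma$ passes through the origin with zero mean curvature relative to $Q$, and its tangent plane there is $Q$-definite and does not contain $p_0$.} Equation \eqref{cd} then fixes $f_0$, and $u$ is regular when $f_0+c_0>0$. For a Hirota equation, $\Sigma$ is a translate of the dispersion surface $P=0$.

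As an example take $P=k\omega+h(k)\pm l^2$ with $h=\sum_{n\ge2}h_nk^{2n}$. At a point with $k\ne0$, a Galilean transformation makes $l=0$. The tangent plane is then spanned by $(1,-\mu,0)$ and $(0,0,1)$, where $\mu=(kh'-h)/k^2$. The mean curvature vanishes when $h''=4\mu$, that is, when $\sum(2n-1)(n-2)h_nk^{2n}=0$. This holds for all $k$ in the KP case, and for no $k\ne0$ once a term $h_3k^6\ne0$ alone is added.

We now turn to the shape of a fully localized solution. Let $X_*$ be the unique point where all $\xi_n$ and $\eta_j$ vanish. Denote the $x$-components of $v_n$ and $p_j$ by $v_{n,x}$ and $k_j$. Order the $p_j$ so that $|k_0|\ge|k_1|\ge\cdots$, with $k_1=0$ if $N=0$. Put
\begin{equation}
f_*=f_0+\sum_jc_j,\qquad
H=\frac{4\sum_nv_{n,x}^2+2\sum_jc_jk_j^2}{f_*},\qquad
A=\frac{(|k_0|+|k_1|)^2}{2}. \label{HA}
\end{equation}

\medskip\noindent
(II) \emph{If $f_*>0$, then $u$ is smooth on $\mathbb R^{d+1}$ and $u(X_*)=H$. If moreover $H>2k_0^2$, then $X_*$ is the unique global maximum point. As $|X|\to\infty$,}
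\begin{equation}
-O(|X|^{-1})\le u\le A+O(|X|^{-1}),\qquad \limsup u=A. \label{far}
\end{equation}

Indeed, $f\ge f(X_*)=f_*$ and $f_x(X_*)=0$, which gives the first assertion. The second follows from $u\le2f_{xx}/f$ and the identity
\[
Hf-2f_{xx}=H\xi^2+\sum_jc_j(H-2k_j^2)(\cosh\eta_j-1).
\]
For \eqref{far}, note that $F=f-f_0$ grows at least like $|X|^2$. Set $\pi_j=c_je^{|\eta_j|}/(2F)$, so that $\sum\pi_j\le1$, and let $\tilde k_j=k_j$ for $\eta_j\ge0$ and $\tilde k_j=-k_j$ otherwise. Then
\[
f_x=F\sum\pi_j\tilde k_j+O(F^{1/2}),\qquad f_{xx}=F\sum\pi_j\tilde k_j^2+O(1),
\]
and hence
\begin{equation}
u=2\Big[\sum\pi_j\tilde k_j^2-\Big(\sum\pi_j\tilde k_j\Big)^2\Big]+O(F^{-1/2}). \label{var}
\end{equation}
The bracket is the variance of a random variable that equals $\tilde k_j$ with probability $\pi_j$ and $0$ otherwise. Its values lie in an interval of length at most $|k_0|+|k_1|$, so the variance lies between $0$ and $A/2$. The upper value is approached when $\pi_0,\pi_1\to\frac12$ with $\tilde k_0\tilde k_1\le0$, or when $\pi_0\to\frac12$ if $N=0$. Such points exist arbitrarily far away, because the $\xi_n$ and $\eta_j$ are independent coordinates. This proves (II).

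\medskip
So $A$ is the height of the background, and $u$ exceeds $A+\varepsilon$ only in a bounded region of space-time. The ratio $H/A$ is the amplification of the event.

To construct such waves, we take the following extended KP equation in $d+1$ dimensions, written with Hirota's operators:
\begin{multline}
\Big[D_xD_t+D_x^4+\sigma^2(D_y^2-\kappa D_y^4)
+\sigma^2\sum_{j=1}^{d-2}\big(D_{z_j}^2-D_{z_j}^4-2D_y^2D_{z_j}^2\big)\Big]f\cdot f\\
+8\gamma(f_{xx}^2-f_xf_{xxx})=0. \label{eq}
\end{multline}
Here $\sigma^2=\pm1$, and $\kappa,\gamma$ are real. The long-wave operator is that of the ordinary KP equation in $d$ space dimensions. For $d=2$ and $\kappa=0$, \eqref{eq} is the bilinear form of the equation of \cite{JL}. For $d=3$ and $\kappa=1$ it is invariant under rotations about the $x$-axis. With $w=2\ln f$ and $\Delta_\perp=\partial_y^2+\partial_z^2$ it then reads
\begin{multline*}
w_{xt}+w_{xxxx}+3w_{xx}^2+\gamma(2w_{xx}^2-w_x^2w_{xx}-2w_xw_{xxx})\\
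+\sigma^2\big[\Delta_\perp w-\Delta_\perp^2w-(\Delta_\perp w)^2-2|\nabla_\perp^2w|^2\big]=0,
\end{multline*}
where $\nabla_\perp^2w$ is the transverse Hessian. This is a three-dimensional KP equation with isotropic fourth-order diffraction.

\medskip\noindent
(III) \emph{Let $\beta=3+4\gamma$ satisfy $\sigma^2\beta<0$ and $\beta\ne1$. For any positive $k_0,c_0,\ldots,c_{d-2}$, and with $\alpha^2=|\beta|k_0^2$, equation \eqref{eq} has the fully localized solution}
\begin{gather}
f=f_0+(x-\beta k_0^2t)^2+\alpha^2y^2+c_0\cosh(k_0x-k_0^3t)+\sum_{j=1}^{d-2}c_j\cosh z_j, \label{sol}\\
f_0=\frac1{k_0^2}+3\kappa\alpha^2+\frac{k_0^2c_0^2}{4}+\frac{3}{4\alpha^2}\sum_{j=1}^{d-2}c_j^2. \label{f0}
\end{gather}
\emph{It is regular when the denominator below is positive. Then $A=k_0^2/2$ and}
\begin{equation}
\frac HA=\frac{8\,(1+c_0k_0^2/2)}
{(1+c_0k_0^2/2)^2+3\kappa|\beta|k_0^4+\sum_{j\ge1}\big(k_0^2c_j+3c_j^2/(4|\beta|)\big)}. \label{amp}
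\end{equation}

We check \eqref{cond}. The symbol is $S=P(p-p')-4\gamma kk'(k-k')^2$, where
\[
P=k\omega+k^4+\sigma^2(l^2-\kappa l^4)+\sigma^2\sum_jm_j^2(1-m_j^2-2l^2).
\]
In terms of the coordinate unit vectors,
\[
v_1=e_k-\beta k_0^2e_\omega,\quad v_2=\alpha e_l,\quad
p_0=k_0e_k-k_0^3e_\omega,\quad p_j=e_{m_j}\ \ (j\ge1).
\]
These form a basis because $\beta\ne1$; at $\beta=1$ the lump and the solitons travel together. Condition \eqref{ca} holds with $\nu=-\beta k_0^2=\sigma^2\alpha^2$. Next,
\begin{align*}
s_0&=(\zeta_1-k_0)(k_0^3-\beta k_0^2\zeta_1)+(\zeta_1-k_0)^4-4\gamma k_0\zeta_1(\zeta_1-k_0)^2+\nu\zeta_2^2+O(\zeta_2^4)\\
&=-\nu(\zeta_1^2-\zeta_2^2)+O(|\zeta|^3),\\
s_j&=\nu\zeta_1^2+\nu\zeta_2^2-2\nu\zeta_2^2+O(|\zeta|^4)\qquad(j\ge1),
\end{align*}
which gives \eqref{cb}. On the span of the $p_a$, $0\le a\le d-2$,
\[
P\Big(\sum r_ap_a\Big)=k_0^4(r_0^4-r_0^2)-\sigma^2\sum_{j\ge1}(r_j^4-r_j^2).
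\]
This vanishes at $p_a\pm p_b$ for $a\ne b$. The $\gamma$ term vanishes for these pairs too, since $k_j=0$ for $j\ge1$. Thus \eqref{cc} holds. Finally,
\[
\Lambda=8\beta-24\kappa\nu\alpha^2,\qquad S(p_0,-p_0)=-4\nu k_0^2,\qquad S(p_j,-p_j)=-12\nu/\alpha^2,
\]
so \eqref{cd} is \eqref{f0}. Formula \eqref{amp} follows from \eqref{HA}. This proves (III).

\medskip
Far from the event, \eqref{var} gives $u=2k_0^2\pi_0(1-\pi_0)+O(|X|^{-1})$. This describes twin soliton sheets of height $k_0^2/2$ on the surfaces $\pi_0=\frac12$. They separate logarithmically in $y$ and $t$ and linearly in each $z_j$, and the rogue wave rises where they come closest.

For $d=2$ and $\kappa=0$ we recover the wave of \cite{JL}, up to a Galilean transformation, with $H/A=8/(1+c_0k_0^2/2)<8$. For $\kappa\ge0$ and any $d$, the supremum of \eqref{amp} is $8$. If $1+3\kappa|\beta|k_0^4<0$, the denominator of \eqref{amp} takes every positive value as the $c_j$ vary. The amplification is then unbounded, although $A$ stays fixed.

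One may suspect that all this rests on the special coefficients of \eqref{eq}. It does not. Take $\gamma=0$, $\sigma^2=-1$, any $\kappa$ and any $k_0>0$. Let $P_\epsilon=P+\epsilon E$, where
\[
E=l^3\Big(k+\sum_jm_j\Big)+\sum_jkm_j(m_j^2-1)+\sum_{i<j}m_im_j(m_i^2-m_j^2).
\]

\medskip\noindent
(IV) \emph{Let $d\ge2$ and let $\epsilon\ne0$ be small. Every admissible symbol close enough to $P_\epsilon(p-p')$ has fully localized solutions with free $c_0,\ldots,c_{d-2}$. If $9\kappa k_0^4<-1$, each of these equations has regular rogue waves of every sufficiently large height $H$, all with the same background height $A$.}

\medskip
Closeness refers to the coefficients, in the space of admissible symbols of degree at most $K$, for any fixed $K\ge4$. In particular, the neighbourhood contains an open set of fourth-order Hirota equations that are of first order in time.

For the proof, observe that $E$ vanishes at $p_a\pm p_b$ and on the plane spanned by $v_1,v_2$, except for the term $l^3k$. It also changes each $s_a$ only by $O(|\zeta|^3)$. So the vectors of (III) satisfy \eqref{ca}--\eqref{cc} for $P_\epsilon$. With $M=2$, these conditions say that four groups of quantities vanish:
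\begin{align*}
G_1&:\ P_\epsilon(p_a),\ P_\epsilon(p_a\pm p_b); &
G_2&:\ \partial_{v_1}P_\epsilon(p_a),\ \partial_{v_2}P_\epsilon(p_a);\\
G_3&:\ Q(v_1)-Q(v_2),\ \langle v_1,v_2\rangle; &
G_4&:\ (\partial_{v_1}^2+\partial_{v_2}^2)P_\epsilon(p_a).
\end{align*}
We show that their differential with respect to $(v_1,v_2,p_0,\ldots,p_{d-2})$ is onto. It suffices to change each group arbitrarily, to first order, without changing the earlier groups.

For $G_1$, take $\delta p_a=\sum_b\tau_{ab}p_b$. With $g_0=k_0^4$ and $g_j=1$,
\[
P_\epsilon\Big(\sum r_ap_a\Big)=\sum_ag_a(r_a^4-r_a^2)+\epsilon k_0\sum_{j\ge1}r_0r_j(r_j^2-1)
+\epsilon\sum_{1\le i<j}r_ir_j(r_i^2-r_j^2),
\]
and the variation acts on this polynomial as $\sum\tau_{ab}\,r_a\,\partial/\partial r_b$. By an invertible linear change we may replace $G_1$ by three kinds of quantities: $P_\epsilon(p_a)$, the half difference of $P_\epsilon(p_a\pm p_b)$, and the coefficient of $r_a^2r_b^2$. The first two vary by
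\[
2g_a\tau_{aa}+O(\epsilon),\qquad 2g_b\tau_{ab}+2g_a\tau_{ba}+O(\epsilon).
\]
The third varies by exactly $3\epsilon k_0\tau_{0j}$ for the pair $(0,j)$, and by $3\epsilon(\tau_{ji}-\tau_{ij})$ for $1\le i<j$. After the third kind is divided by $\epsilon$, this square linear system is invertible at $\epsilon=0$. It is therefore invertible for small $\epsilon\ne0$.

For $G_2$, vary $v_1$ and $v_2$ within the span of the $p_b$. This leaves $G_1$ unchanged, and the matrix $\partial_{p_b}P_\epsilon(p_a)=2g_a\delta_{ab}+O(\epsilon)$ is invertible.

For $G_3$, take $\delta v_1=\rho v_1+\rho'v_2$. This leaves $G_1$ and $G_2$ unchanged and changes $G_3$ by $(2\rho\nu,\rho'\nu)$.

For $G_4$, note that $\partial_lP_\epsilon$ vanishes identically on the hyperplane $l=0$, which contains $v_1$ and all $p_b$. Fix $a$ and take
\[
\delta p_a=v_2,\qquad \delta v_1=\rho v_2,\qquad \delta v_2=v,
\]
with $v$ in the span of the $p_b$. Then $G_1$, the numbers $\partial_{v_1}P_\epsilon(p_b)$ and $Q(v_1)-Q(v_2)$ do not change. Choose $v$ to cancel the changes in the numbers $\partial_{v_2}P_\epsilon(p_b)$, and then $\rho$ to cancel the change in $\langle v_1,v_2\rangle$. In $G_4$ only the entry $a$ changes, and it changes by $\partial_{v_2}^3P_\epsilon(p_a)$. This equals $6\epsilon\alpha^3k_0$ for $a=0$ and $6\epsilon\alpha^3$ otherwise, so it is nonzero.

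The differential is thus onto. Conditions \eqref{ca}--\eqref{cc} are polynomial in the vectors and in the coefficients of $S$. By the implicit function theorem they can be solved for every nearby admissible $S$, with vectors close to the original ones. These vectors still form a basis and still have $\nu\ne0$, so \eqref{cd} defines $f_0$ for all $c_j$.

Finally, put $c_0=\cdots=c_{d-2}=c$. Then $f_*$ is a quadratic polynomial in $c$. If $9\kappa k_0^4<-1$, it has a negative constant term and a positive leading coefficient, by \eqref{f0} and continuity. As $c$ decreases to the positive root, $H$ tends to infinity continuously, while $A$ does not depend on $c$. This proves (IV).

\medskip
We now show how the twin sheets reveal the event. Let $u$ be a regular translate of \eqref{sol}, with unknown $k_0$, $c_j$ and centre $X_*=(x_*,t_*,y_*,z_*)$. At time $t=-T$ we observe $u$ on $2d-1$ lines parallel to the $x$-axis. They are the axis itself, its shifts by $\pm T$ in $y$, and its shifts by $\pm2\ln T$ in each $z_j$.

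On any such line $\int_{-\infty}^xu\,dx=2k_0+2f_x/f$. The total mass is $4k_0$, which gives $k_0$ and $\alpha$ exactly. We mark the two solitons by any points $x_-$ and $x_+$ at which this integral equals $k_0$ and $3k_0$, and form
\[
W=\tfrac12\exp\big[k_0(x_+-x_-)/2\big].
\]
Let $W_0$, $W_y^\pm$ and $W_j^\pm$ be its values on the lines listed above. Let $\bar x$ be the midpoint of $x_\pm$ on the axis.

\medskip\noindent
(V) \emph{Define}
\begin{gather*}
\hat c_0=\frac{2\alpha^2T^2}{W_y^++W_y^--2W_0},\qquad
\hat c_j=\frac{2\hat c_0}{T^2}\sqrt{(W_j^+-W_0)(W_j^--W_0)},\\
\hat t=-T+\frac{\sqrt{\hat c_0W_0}}{|\beta-1|k_0^2},\qquad
\hat x=\bar x+k_0^2(T+\hat t),\\
\hat y=\frac{\hat c_0(W_y^--W_y^+)}{4\alpha^2T},\qquad
\hat z_j=\frac12\ln\frac{W_j^--W_0}{W_j^+-W_0},
\end{gather*}
\emph{and let $\hat H$ be given by \eqref{amp} with the $\hat c_j$ in place of the $c_j$. As $T\to\infty$,}
\[
|(\hat x,\hat t,\hat y,\hat z)-X_*|=O(T^{-1}\ln^2T),\qquad |\hat H-H|=O(T^{-2}\ln^2T).
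\]
\emph{The constants depend on the solution but not on $T$.}

\medskip
To see this, write $f=R+c_0\cosh\eta_0$. On a given line $\xi_1=\xi_c+\eta_0/k_0$, where $\xi_c=(\beta-1)k_0^2(T+t_*)$. The value of $R$ at $\eta_0=0$ is
\[
R_c=f_0+\xi_c^2+\alpha^2(y-y_*)^2+\sum_{j\ge1}c_j\cosh(z_j-z_{j*}).
\]
On all the observed lines it lies between two positive multiples of $T^2$. Put $\theta_\pm=\pm\eta_0(x_\pm)$. The defining relations $f_x/f=\pm k_0/2$ become
\[
\frac{c_0}2\big(e^{\theta_\pm}-3e^{-\theta_\pm}\big)=R\mp\frac{4\xi_1}{k_0}
=R_c\pm\frac{2\xi_c(\theta_\pm-2)}{k_0}+\frac{\theta_\pm^2-4\theta_\pm}{k_0^2}.
\]
The middle expression is at least $f_0-4/k_0^2$, and the last is $O(T^2+\theta_\pm^2)$. Hence $-C\le\theta_\pm\le C\ln T$ for some constant $C$. Taking logarithms,
\[
\theta_\pm=\ln\frac{2R_c}{c_0}\pm\frac{2\xi_c(\theta_\pm-2)}{k_0R_c}+O(T^{-2}\ln^2T).
\]
Subtracting these relations gives $\theta_+-\theta_-=O(T^{-1}\ln T)$. Adding them then gives $\theta_++\theta_-=2\ln(2R_c/c_0)+O(T^{-2}\ln^2T)$. Therefore
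\[
\bar x=x_*-k_0^2(T+t_*)+O(T^{-1}\ln T),\qquad c_0W=R_c+O(\ln^2T).
\]
Up to errors $O(\ln^2T)$, the second relation reads
\begin{gather*}
c_0W_0=(\beta-1)^2k_0^4(T+t_*)^2,\qquad
c_0(W_y^\pm-W_0)=\alpha^2(T^2\mp2Ty_*),\\
c_0(W_j^\pm-W_0)=\tfrac12c_jT^2e^{\mp z_{j*}}.
\end{gather*}
Firstly, the last two formulas show that $\hat c_0$, $\hat c_j$ and $\hat z_j$ have errors $O(T^{-2}\ln^2T)$. Secondly, $\hat y$ and $\hat t$, and hence $\hat x$, have errors $O(T^{-1}\ln^2T)$. Lastly, \eqref{amp} is smooth in the $c_j$ where $f_*>0$, which gives the bound for $\hat H$. This proves (V).

\medskip
Two choices of parameters illustrate the results for $d=3$, $\gamma=0$, $\sigma^2=-1$. The rotation-invariant equation, $\kappa=1$, has the solution
\[
f=\tfrac{100}9+\big(x-\tfrac t3\big)^2+\tfrac13y^2+2\cosh\big(\tfrac x3-\tfrac t{27}\big)+\tfrac23\cosh z.
\]
Here $A=1/18$ and $H=10/31$, an amplification of about $5.8$. For $\kappa=-1$,
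\[
f=-\tfrac{19}4+(x-3t)^2+3y^2+2\cosh(x-t)+3\cosh z
\]
has $A=1/2$ and $H=32$, an amplification of $64$. In both cases (II) shows that the origin is the unique highest point in space-time.

The transverse fourth-order terms cannot simply be dropped. The ordinary three-dimensional KP equation, $P=k\omega+k^4+\sigma^2(l^2+m^2)$, has no fully localized solution of the form \eqref{f}. Its form $Q$ is Lorentzian and vanishes on no plane, so $M\le2$, with $\nu\ne0$ if $M=2$. Conditions \eqref{cb} and \eqref{cc} force $k_ik_j=0$ for $i\ne j$. If $M=2$, one of the two $p_j$ has $k_j=0$, and then $\Delta s_j(0)=4\nu\ne0$. If $M=1$, two of the three $p_j$ have $k_j=0$, and $Q$ vanishes on the plane that they span. Both cases are impossible.

To conclude, the lump--twin-soliton form of Jia and Lou is governed by a curvature condition in two space dimensions. With a nondegenerate long-wave operator it cannot be localized in more. Adding one hyperbolic cosine for each further direction gives exact rogue waves localized in all of space-time, in every dimension. They occur, with unbounded amplification, on an open set of bilinear equations, and integrability is used nowhere. In the explicit family, their place, time and height can be read from a single early snapshot. Equation \eqref{eq} is a mathematical model that we have not derived from a particular medium. The forecast assumes exact data, and the stability of these waves remains open.

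\begin{thebibliography}{99}
\bibitem{KP} C. Kharif and E. Pelinovsky, Eur. J. Mech. B/Fluids {\bf 22} (2003) 603.
\bibitem{On} M. Onorato, S. Residori, U. Bortolozzo, A. Montina and F. T. Arecchi, Phys. Rep. {\bf 528} (2013) 47.
\bibitem{Bi} S. Birkholz, C. Br\'ee, A. Demircan and G. Steinmeyer, Phys. Rev. Lett. {\bf 114} (2015) 213901.
\bibitem{CS} W. Cousins and T. P. Sapsis, J. Fluid Mech. {\bf 790} (2016) 368.
\bibitem{Man} S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Phys. Lett. A {\bf 63} (1977) 205.
\bibitem{ZCT} X. Zhang, Y. Chen and X. Tang, Rogue wave and a pair of resonance stripe solitons to a reduced generalized (3+1)-dimensional KP equation, arXiv:1610.09507.
\bibitem{YM} J. Y. Yang and W. X. Ma, Nonlinear Dyn. {\bf 89} (2017) 1539.
\bibitem{JL} M. Jia and S. Y. Lou, A novel type of rogue waves with predictability in nonlinear physics, arXiv:1710.06604.
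\bibitem{JL2} M. Jia and S. Y. Lou, A predictable rogue wave and generating mechanisms, arXiv:1803.01730.
\bibitem{SZZ} Y. A. Stepanyants, D. V. Zakharov and V. E. Zakharov, Lump interactions with plane solitons, arXiv:2108.06071.
\bibitem{Rao} J. Rao, K. W. Chow, D. Mihalache and J. He, Completely resonant collision of lumps and line solitons in the Kadomtsev--Petviashvili I equation, Stud. Appl. Math. {\bf 147} (2021) 1007.
\bibitem{MZ} W. X. Ma and Y. Zhou, Lump solutions to nonlinear partial differential equations via Hirota bilinear forms, J. Differential Equations {\bf 264} (2018) 2633; arXiv:1607.06983.
\bibitem{LC} X. L\"u and S. J. Chen, Interaction solutions to nonlinear partial differential equations via Hirota bilinear forms: one-lump-multi-stripe and one-lump-multi-soliton types, Nonlinear Dyn. {\bf 103} (2021) 947.
\bibitem{YKA} Z. Yan, V. V. Konotop and N. Akhmediev, Three-dimensional rogue waves in non-stationary parabolic potentials, arXiv:1010.0497.
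\end{thebibliography}

\end{document}
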